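# The Birman–Schwinger principle for Jordan chains inside the spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, ter Elst and Gesztesy proved that, at points of the resolvent set of $H_0$, the Jordan chains of an operator sum $H=H_0+V_2^*V_1$ correspond to those of the Birman–Schwinger function. We extend this correspondence, in both directions, to points of the spectrum of $H_0$, including embedded points, thresholds and eigenvalues. Form sums, Kato-type perturbations and Banach spaces are allowed. Our one hypothesis on the point is necessary, and it always holds when $H_0$ is self-adjoint. We also prove a Weinstein–Aronszajn formula for embedded eigenvalues, and apply it at zero energy to Schrödinger operators with complex $L^{d/2}$ potentials.

## 1. Introduction

Write $R_0(z)=(H_0-z)^{-1}$ and $M(z)=I+V_1R_0(z)V_2^*$. The root space of an operator $T$ at $\lambda$ is $\mathcal L_\lambda(T)=\bigcup_k\ker(T-\lambda)^k$. Its dimension is the algebraic multiplicity. A Jordan chain of length $k$ is a tuple $f_0\ne0,f_1,\dots,f_{k-1}$ with $(T-\lambda)f_j=f_{j-1}$, where $f_{-1}=0$.

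### Known results

The main theorem of Behrndt, ter Elst and Gesztesy [BEG, Theorem 4.5] assumes $\operatorname{dom}H_0\subset\operatorname{dom}(V_2^*V_1)$ and $\lambda\in\rho(H_0)$. It says that $\varphi_j=V_1f_j$ maps the Jordan chains of $H$ at $\lambda$ onto the solutions of
$$\sum_{\ell=0}^j\frac1{\ell!}M^{(\ell)}(\lambda)\varphi_{j-\ell}=0\quad(0\le j<k),\qquad\varphi_0\ne0.\tag{1.1}$$
For more singular perturbations in the tradition of Kato [Ka], eigenvalue correspondences and multiplicity formulas are given in [GLMZ, LS, GHN, Fr, GN]. These concern points outside the essential spectrum of $H_0$.

Inside the essential spectrum $M(\lambda)$ need not exist. The closest results I know there are the following.

- Hansmann and Krejčiřík [HK] treat form perturbations of a self-adjoint $H_0$. They give a necessary condition for an embedded eigenvector $f$ at $\lambda\notin\sigma_p(H_0)$, namely $M(\lambda\pm i\varepsilon)V_1f\to0$ weakly. This condition is not sufficient, and it does not address Jordan chains.
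- Faupin and Frantz [FF] characterize spectral singularities by resonant states, under a limiting absorption principle.
- Exact criteria exist when $H$ has a self-adjoint structure. Examples are the Aronszajn–Donoghue criterion for rank-one perturbations [Do], and Borogovac and Luger's description of Jordan chains of self-adjoint relations in Pontryagin spaces [BL].
- Bouldin [Bo] extends the Weinstein–Aronszajn formula to some non-isolated eigenvalues, for finite-rank perturbations of self-adjoint operators.

### What is new

To my knowledge, the following results are new.

1. **Theorem 3.2 and Corollary 3.3** describe all root vectors and Jordan chains of $H$ at $\lambda$ by Birman–Schwinger data, without assuming $\lambda\in\rho(H_0)$. They contain [BEG, Theorem 4.5]. They need no compactness, no limiting absorption principle and no symmetry. **Theorem 3.4** shows that their hypothesis on $(H_0,\lambda)$ cannot be weakened.
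2. For self-adjoint $H_0$, **Theorem 4.1** states the criterion at every real $\lambda$ in terms of the Birman–Schwinger function. If $\lambda\notin\sigma_p(H_0)$, a chain of length $k$ forces a zero of order $o(\varepsilon^{k-1})$, and a two-sided zero of order $O(\varepsilon^{2k-1})$ forces a chain of length $k$. Both exponents are sharp.
3. **Theorem 5.1** bounds the algebraic multiplicity of an embedded eigenvalue by the order of vanishing of the perturbation determinant, and characterizes equality.
4. For every complex $V\in L^{d/2}(\mathbb R^d)$, $d\ge3$, the root space of $-\Delta+V$ at zero is finite-dimensional, and the determinant formula applies (**Theorem 6.1**). Finiteness of this kind is a hypothesis in [Go] and [FF].

Section 7 answers a question raised in the arXiv version of [HK].

Several tools are borrowed. Encoding chains by principal parts is standard; see [GS] and [BEG, Section 3]. Using boundary asymptotics in place of derivatives is the idea behind the pole cancellation functions of [BL]. The formalism of Section 2 comes from realization theory [BGK, St].

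## 2. Setting

Let $X,Y$ be complex Banach spaces and $U$ a vector space. Let $H_0$ be a closed operator in $X$ with $\rho(H_0)\neq\emptyset$, and let $H$ be a linear operator in $X$, not necessarily closed.

**Definition 2.1.** A *Birman–Schwinger system* for $(H_0,H)$ consists of linear maps
$$A:\operatorname{dom}H_0\to Y,\qquad\Gamma:\operatorname{dom}H\to U,\qquad\gamma(z):U\to X,\qquad M(z):U\to Y\qquad(z\in\rho(H_0))$$
with the following three properties.

- Each $AR_0(z)$ is bounded.
- For $z,w\in\rho(H_0)$,
$$\gamma(z)-\gamma(w)=(z-w)R_0(w)\gamma(z),\qquad M(z)-M(w)=(z-w)AR_0(w)\gamma(z).\tag{2.1}$$
- For $f,h\in X$ and $\varphi\in U$, one has $f\in\operatorname{dom}H$, $Hf=h$ and $\Gamma f=\varphi$ if and only if
$$f+\gamma(z)\varphi=R_0(z)(h-zf),\qquad M(z)\varphi=AR_0(z)(h-zf).\tag{2.2}$$

Condition (2.2) does not depend on $z$. Indeed, with $x_z=f+\gamma(z)\varphi$ it says that $x_z\in\operatorname{dom}H_0$, $H_0x_z-z\gamma(z)\varphi=h$ and $Ax_z=M(z)\varphi$. By (2.1), $x_z-x_w$ lies in $\operatorname{dom}H_0$ and satisfies
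$$H_0(x_z-x_w)=z\gamma(z)\varphi-w\gamma(w)\varphi,\qquad A(x_z-x_w)=M(z)\varphi-M(w)\varphi.$$

There are three main examples.

**(E1) Operator sums, as in [BEG, Hypothesis 4.1].** Here $V_1,V_2$ map a Hilbert space $X$ to a Hilbert space $\mathcal K$, $V_1$ is closed, $V_2$ is densely defined, and $\operatorname{dom}H_0\subset\operatorname{dom}(V_2^*V_1)$. Take
$$U=\operatorname{dom}V_2^*,\quad Y=\mathcal K,\quad A=\Gamma=V_1,\quad\gamma=R_0V_2^*,\quad M=I+V_1R_0V_2^*.$$
The first equation in (2.2) says $H_0f+V_2^*\varphi=h$. Given the first, the second says $\varphi=V_1f$.

**(E2) Form sums, as in [HK].** Here $H_0$ is self-adjoint, $\mathcal Q=\operatorname{dom}|H_0|^{1/2}$, and $V_1,V_2:\mathcal Q\to\mathcal K$ are bounded. The operator $H$ is the part in $X$ of $H_0+V_2^*V_1:\mathcal Q\to\mathcal Q^*$. The formulas and the verification are as in (E1), with $U=\mathcal K$ and $R_0(z):\mathcal Q^*\to\mathcal Q$.

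**(E3) Perturbations defined by a resolvent formula.** Suppose that the first two properties hold, that $M(w)$ is bijective for some $w$, and that
$$(H-w)^{-1}=R_0(w)-\gamma(w)M(w)^{-1}AR_0(w).$$
Then the third property holds at $z=w$ with $\Gamma=M(w)^{-1}AR_0(w)(H-w)$. This covers Kato's construction [Ka, GLMZ], in which $\gamma=\overline{R_0V_2^*}$ and $M=I+\overline{V_1R_0V_2^*}$.

## 3. The main theorem

Fix $\lambda\in\mathbb C$ and put $\zeta=z-\lambda$. Fix a set $\Lambda\subset\rho(H_0)\setminus\{\lambda\}$ that accumulates at $\lambda$; a single sequence is allowed. Limits are taken as $z\to\lambda$ in $\Lambda$.

For a vector space $E$, let $\Pi(E)$ be the space of finite sums $\pi(z)=\sum_{j\ge0}\zeta^{-j-1}\pi_j$ with $\pi_j\in E$. A function $F$ with values in a Banach space $E$ *has principal part* $\pi\in\Pi(E)$ if
$$\zeta\,(F(z)-\pi(z))\to0.$$
If the convergence is weak, we call $\pi$ a *weak* principal part. In both senses:

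- principal parts are unique and commute with bounded operators;
- bounded functions have principal part $0$;
- if $F$ has principal part $\sum\zeta^{-j-1}\pi_j$, then $\zeta F$ has principal part $\sum\zeta^{-j-1}\pi_{j+1}$.

Our only hypothesis is
$$X=\mathcal L_\lambda(H_0)+\{y\in X:\ \zeta R_0(z)y\to0\}.\tag{H}$$
For $u\in\mathcal L_\lambda(H_0)$ we have $R_0(z)u=-\sum_j\zeta^{-j-1}(H_0-\lambda)^ju$. Hence the sum in (H) is direct. Let $P$ be the projection onto the first summand.

**Lemma 3.1.** Hypothesis (H) holds in each of the following cases.

1. $\lambda\in\rho(H_0)$, or $\lambda$ is a pole of $R_0$ of any order and rank.
2. $X$ is reflexive and $\zeta R_0(z)$ is bounded on $\Lambda$.

In particular, for self-adjoint $H_0$ it holds at every real $\lambda$ with $\Lambda=\{\lambda\pm i\varepsilon:\varepsilon>0\}$. In that case $P$ is the orthogonal projection onto $\ker(H_0-\lambda)$.

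*Proof.* In case 1, use the Riesz projection. Case 2 is the usual mean ergodic argument. Since $\zeta R_0(z)(H_0-\lambda)y=\zeta y+\zeta^2R_0(z)y$, we have $\zeta R_0(z)\to0$ strongly on $\overline{\operatorname{ran}}(H_0-\lambda)$.

Given $x\in X$, let $u$ be a weak limit of $-\zeta R_0(z)x$ along a sequence. We have $(H_0-\lambda)\zeta R_0(z)x\to0$, and the graph of $H_0$ is weakly closed. So $u\in\ker(H_0-\lambda)$. Finally, $x-u$ is a weak limit of $(H_0-\lambda)R_0(z)x$, so it lies in $\overline{\operatorname{ran}}(H_0-\lambda)$. ∎

For $f\in\mathcal L_\lambda(H)$ define
$$F_f(z)=\sum_{j\ge0}\zeta^{-j-1}(H-\lambda)^jf\in\Pi(X),\qquad\phi_f=\Gamma F_f\in\Pi(U).$$
Then $(H-z)F_f(z)=-f$. So (2.2) gives, for all $z\in\rho(H_0)\setminus\{\lambda\}$,
$$F_f(z)+\gamma(z)\phi_f(z)=-R_0(z)f,\qquad M(z)\phi_f(z)=-AR_0(z)f.\tag{3.1}$$

**Theorem 3.2.** Assume (H). The map $f\mapsto(\phi_f,Pf)$ is a linear bijection from $\mathcal L_\lambda(H)$ onto the space of pairs $(\phi,u)\in\Pi(U)\times\mathcal L_\lambda(H_0)$ such that

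- **(a)** $M(z)\phi(z)+AR_0(z)u=o(1/|\zeta|)$;
- **(b)** $\gamma(z)\phi(z)$ has a principal part.

The principal part of $-\gamma\phi-R_0u$ is $F_f$, so its coefficients are $f,(H-\lambda)f,(H-\lambda)^2f,\dots$.

It suffices to verify (a) and (b) weakly, along one sequence in $\Lambda$ tending to $\lambda$. If $X$ is reflexive, (b) can be weakened to $\gamma\phi=\pi+O(1/|\zeta|)$ along that sequence, for some $\pi\in\Pi(X)$.

*Proof.* Fix $w\in\rho(H_0)$. We use the resolvent identity in the form
$$R_0(z)x=R_0(w)\,[x+(z-w)R_0(z)x].\tag{3.2}$$

*Necessity and injectivity.* Let $f\in\mathcal L_\lambda(H)$ and $y=f-Pf$. Then $\zeta R_0(z)y\to0$. Since $AR_0(w)$ is bounded, (3.2) also gives $\zeta AR_0(z)y\to0$. By (3.1),
$$M\phi_f+AR_0Pf=-AR_0y,\qquad-\gamma\phi_f-R_0Pf=F_f+R_0y.$$
This proves (a), (b) and the formula for $F_f$. That formula shows that the map is injective.

*Sufficiency.* For any $\phi\in\Pi(U)$ and $u\in X$, put $F(z)=-\gamma(z)\phi(z)-R_0(z)u$. By (3.2),
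$$R_0(w)[(z-w)F(z)-u]=-(z-w)R_0(w)\gamma(z)\phi(z)-R_0(z)u.$$
Together with (2.1), this gives the identities
$$\begin{aligned}F(z)+\gamma(w)\phi(z)&=R_0(w)[(z-w)F(z)-u],\\ M(w)\phi(z)&=AR_0(w)[(z-w)F(z)-u]+[M(z)\phi(z)+AR_0(z)u].\end{aligned}\tag{3.3}$$

Now let $u\in\mathcal L_\lambda(H_0)$, and let (a) and (b) hold weakly along a sequence. Along that sequence $F$ has a weak principal part $\sum\zeta^{-j-1}x_j$, and the last bracket in (3.3) has weak principal part $0$. Write $\phi=\sum\zeta^{-j-1}\psi_j$ and $z-w=\zeta+(\lambda-w)$. Comparing weak principal parts in (3.3) gives, for all $j\ge0$,
$$x_j+\gamma(w)\psi_j=R_0(w)[x_{j+1}+\lambda x_j-wx_j],\qquad M(w)\psi_j=AR_0(w)[x_{j+1}+\lambda x_j-wx_j].$$
By (2.2), this means $x_j\in\operatorname{dom}H$, $(H-\lambda)x_j=x_{j+1}$ and $\Gamma x_j=\psi_j$. So $f=x_0$ is a root vector, $\phi_f=\phi$, and $F_f$ is the weak principal part of $F$.

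By (3.1), $R_0(z)(f-u)=F(z)-F_f(z)$, which has weak principal part $0$. By (H), its principal part is $R_0(z)(Pf-u)$. Hence $Pf=u$.

Finally, suppose $X$ is reflexive and $\zeta(\gamma\phi-\pi)$ is bounded. Then it converges weakly along a subsequence, so $\gamma\phi$ has a weak principal part along that subsequence. ∎

**Corollary 3.3.** Assume (H) and $\lambda\notin\sigma_p(H_0)$. Write $\varphi(z)=\sum_{j<k}\zeta^j\varphi_j$. Then $\varphi_j=\Gamma f_j$ defines a bijection from the Jordan chains of $H$ of length $k$ at $\lambda$ onto the tuples $(\varphi_0,\dots,\varphi_{k-1})$ in $U$ such that $\varphi_0\ne0$ and
$$M(z)\varphi(z)=o(|\zeta|^{k-1}),\tag{3.4}$$
$$\gamma(z)\varphi(z)=-\sum_{j<k}\zeta^jf_j+o(|\zeta|^{k-1})\quad\text{for some }f_j\in X.\tag{3.5}$$
The vectors $f_j$ in (3.5) form the corresponding chain.

*Proof.* Here $P=0$. Apply Theorem 3.2 with $f=f_{k-1}$ and $\phi=\zeta^{-k}\varphi$, noting that $F_f=\zeta^{-k}\sum\zeta^jf_j$. Injectivity, applied to $f_0$, shows that $f_0\neq0$ if and only if $\varphi_0\ne0$. ∎

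Suppose $\lambda\in\rho(H_0)$. By (2.1), $\gamma$ and $M$ are strongly analytic at $\lambda$. So (3.5) is automatic and (3.4) is (1.1). In case (E1) we recover [BEG, Theorem 4.5].

For $k=1$ and reflexive $X$, the criterion is simple: a vector $\varphi\ne0$ comes from an eigenvector if and only if $M(z)\varphi\to0$ weakly and $\liminf\|\gamma(z)\varphi\|<\infty$. This supplies the converse to the condition in [HK].

### The hypothesis is necessary

For $a\in X^*$ and $b\in X$, the operator $H=H_0+a(\cdot)b$ has the system $U=Y=\mathbb C$, $A=\Gamma=a$, $\gamma=R_0b$, $M=1+a(R_0b)$.

**Theorem 3.4.** Each of the following conditions implies (H).

1. For all such $H$, every $f\in\ker(H-\lambda)$ satisfies (b) with $\phi=\phi_f$.
2. $\lambda\notin\sigma_p(H_0)$, and $M(z)\to0$ for all such $H$ with $\lambda\in\sigma_p(H)$.

*Proof.* Let $0\ne f\in\operatorname{dom}H_0$. Take any $a$ with $a(f)=1$, and put $b=-(H_0-\lambda)f$. Then $Hf=\lambda f$, and (3.1) reads
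$$\gamma\phi_f=-\zeta^{-1}f-R_0(z)f,\qquad M(z)=-\zeta\,a(R_0(z)f).$$
Every $x\in X$ has the form $(H_0-w)f$, and then $R_0(z)x=f+(z-w)R_0(z)f$.

In case 1, it follows that $R_0(z)x$ has a principal part $\sum\zeta^{-j-1}c_j$ for every $x$. Comparing principal parts in (3.2) gives $(H_0-\lambda)c_j=c_{j+1}$. So $c_0\in\mathcal L_\lambda(H_0)$ and $\zeta R_0(z)(x+c_0)\to0$. This is (H).

In case 2, note that the functionals with $a(f)=1$ span $X^*$. So $\zeta R_0(z)x\to0$ weakly for every $x$. By uniform boundedness, $\zeta R_0(z)$ is bounded near $\lambda$ in $\Lambda$. Also $(H_0-\lambda)R_0(z)x\to x$ weakly, so $\operatorname{ran}(H_0-\lambda)$ is dense. As in Lemma 3.1, $\zeta R_0(z)\to0$ strongly. ∎

When (H) fails, a non-local statement survives, in the style of realization theory. It holds even at interior points of $\sigma(H_0)$.

**Proposition 3.5.** Suppose $\bigcap_w\ker AR_0(w)=\{0\}$, which holds for instance if $A$ is injective. Let $\lambda\in\mathbb C$, $\phi\in\Pi(U)$ and $f\in X$ be arbitrary. Then $f\in\mathcal L_\lambda(H)$ and $\phi=\phi_f$ if and only if $M\phi=-AR_0f$ on $\rho(H_0)\setminus\{\lambda\}$.

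*Proof.* Necessity is (3.1). For sufficiency, take $u=f$ in (3.3). The second identity becomes
$$AR_0(w)F(z)=M(w)\frac{\phi(z)-\phi(w)}{z-w}.$$
Choose $k$ so that $\zeta^k\phi$ is a polynomial. Then $\zeta^k$ times the right side is a polynomial in $z$ of degree less than $k$. So $AR_0(w)\,\partial_z^k(\zeta^kF)=0$ for all $w$, and hence $\partial_z^k(\zeta^kF)=0$.

On a disc in $\rho(H_0)\setminus\{\lambda\}$, the function $F$ therefore equals an element of $\Pi(X)$. Comparing coefficients in (3.3) as before gives $f'\in\mathcal L_\lambda(H)$ with $F=F_{f'}$ and $\phi=\phi_{f'}$. By (3.1), $f=f'$. ∎

## 4. Self-adjoint $H_0$

In Sections 4–6 we use (E2), with inner products linear in the first entry. We write the perturbation as $C^*WC$, where $C:\mathcal Q\to\mathcal K$ is bounded and $W$ is bounded and boundedly invertible.

Every perturbation in (E2) has this form. Indeed, on $\mathcal K^3$ one may take
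$$Cf=(V_1f,V_2f,0),\qquad W(y_1,y_2,y_3)=(y_3,y_1,y_2).\tag{4.1}$$
The associated system is
$$A=\Gamma=WC,\qquad\gamma(z)=R_0(z)C^*,\qquad M(z)=I+WN(z),\qquad N(z)=CR_0(z)C^*.$$

**Theorem 4.1.** Let $\lambda\in\mathbb R$ be arbitrary, and let $z=\lambda\pm i\varepsilon$ with $\varepsilon\downarrow0$. Then $f\mapsto(\phi_f,Pf)$ is a bijection from $\mathcal L_\lambda(H)$ onto the pairs $(\phi,u)\in\Pi(\mathcal K)\times\ker(H_0-\lambda)$ such that

- **(a′)** $\zeta M(z)\phi(z)\to WCu$;
- **(b′)** $\big(N(z)\phi(z),\phi(\bar z)\big)=\pi(z)+O(1/\varepsilon)$ for some $\pi\in\Pi(\mathbb C)$, the same for both signs.

*Proof.* Condition (a′) is (a). It remains to show that (b) and (b′) are equivalent. We prove this for $\phi=\zeta^{-k}\varphi$, where $k\geq1$ and $\varphi=\sum\zeta^j\varphi_j$ is a polynomial of any degree. We may assume $\lambda=0$.

*Reduction to one vector.* Let $E$ be the spectral projection of $H_0$ for $[-1,1]$. Put $B=EC^*$, a bounded map from $\mathcal K$ to $X$, and put $v=\sum_jH_0^jB\varphi_j$. Then $B\varphi(z)=v+(H_0-z)r(z)$ for a polynomial $r$ with coefficients in $EX$. Hence, modulo functions holomorphic near $0$,
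$$\gamma(z)\varphi(z)\equiv R_0(z)v,\qquad\big(N(z)\varphi(z),\varphi(\bar z)\big)\equiv(R_0(z)v,v).$$
Let $b=v-Pv$, and let $\mu$ be its spectral measure. Then $\mu(\{0\})=0$. Since $R_0(z)Pv=-Pv/z$, we obtain:

- (b) holds if and only if $z^{-k}R_0(z)b$ has a principal part;
- (b′) holds if and only if $(R_0(z)b,b)$ is a Laurent polynomial up to $O(\varepsilon^{2k-1})$.

We show that each is equivalent to
$$\int x^{-2k}\,d\mu(x)<\infty.\tag{4.2}$$

*(4.2) implies (b) and (b′).* Write $b=H_0^kc$ with $c\in EX$ and $Pc=0$. Modulo polynomials, $R_0(z)b$ equals $z^kR_0(z)c$, and $(R_0(z)b,b)$ equals $z^{2k}(R_0(z)c,c)$. Since $zR_0(z)c\to0$, both conditions follow.

*(b) implies (4.2).* Let $\sum z^{-j-1}c_j$ be the principal part of $z^{-k}R_0(z)b$. Since $zR_0(z)b\to0$, we have $c_j=0$ for $j\ge k$. Apply $H_0-z$, which is bounded on $EX$, and compare principal parts. This gives $H_0c_j=c_{j+1}$ for $j<k-1$, and $H_0c_{k-1}=b$. So $b=H_0^kc_0$, which gives (4.2).

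*(b′) implies (4.2).* This is the Hamburger–Nevanlinna argument from the moment problem. Put
$$I_j(\varepsilon)=\int\frac{x^{-2j}\,d\mu(x)}{x^2+\varepsilon^2},\qquad\text{so that}\quad I_0(\varepsilon)=\frac{(R_0(i\varepsilon)b,b)-(R_0(-i\varepsilon)b,b)}{2i\varepsilon}.$$
We claim that, for $0\le j\le k-1$, $I_j$ is a polynomial in $\varepsilon^2$ up to $O(\varepsilon^{2(k-1-j)})$.

For $j=0$ this follows from (b′); negative powers cannot occur, because $\varepsilon^2I_0(\varepsilon)\to\mu(\{0\})=0$. Suppose the claim holds for some $j<k-1$. By monotone convergence, $I_j(0)$ is finite and equals the constant term of the polynomial. The identity $I_{j+1}(\varepsilon)=\varepsilon^{-2}(I_j(0)-I_j(\varepsilon))$ gives the claim for $j+1$.

Thus $I_{k-1}$ is bounded, and monotone convergence gives (4.2). ∎

**Corollary 4.2.** Let $\lambda\in\mathbb R\setminus\sigma_p(H_0)$ and $z=\lambda\pm i\varepsilon$.

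1. If $f_0,\dots,f_{k-1}$ is a Jordan chain of $H$ at $\lambda$, then $M(z)\sum_j\zeta^j\Gamma f_j=o(\varepsilon^{k-1})$.
2. Let $\varphi=\sum\zeta^j\varphi_j$ be a polynomial with $\varphi_0\neq0$ and $M(z)\varphi(z)=O(\varepsilon^{2k-1})$ for both signs. Then $H$ has a Jordan chain of length $k$ at $\lambda$ with $\Gamma f_j=\varphi_j$ for $j<k$.

For every $k$, neither exponent can be improved, even for rank-one perturbations.

*Proof.* Part 1 is (3.4). For part 2, put $\phi=\zeta^{-k}\varphi$. Since $N=W^{-1}M-W^{-1}$, condition (b′) holds. By the preceding proof, (b) holds too.

Since $P=0$, (2.1) gives $\zeta\gamma(z)\psi\to0$ and $\zeta M(z)\psi\to0$ for each $\psi\in\mathcal K$. So the terms of $\varphi$ of degree at least $k$ affect neither (3.4) nor (3.5). Corollary 3.3 now gives the chain.

For sharpness, let $H_0$ be multiplication by $x$ in $L^2(0,1)$, let $\lambda=0$, and let $H=H_0+(\cdot,a)b$ with real $a,b$. Use (4.1) with $V_1=(\cdot,a)$ and $V_2=(\cdot,b)$. For $\varphi=(0,1,s(z))$ with $s$ a polynomial,
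$$M(z)\varphi(z)=\big(0,\ 1+(R_0(z)b,a),\ s(z)+(R_0(z)b,b)\big).$$
In both examples we choose $a$ on $(\frac12,1)$ so that
$$\int_0^1ab\,x^{-j}\,dx=-\delta_{j1}\qquad(1\le j\le n).$$
This is possible because the functions $bx^{-j}$ are linearly independent on $(\frac12,1)$.

*The exponent $2k-1$.* Take $b=x^{k-1/2}$, $a=0$ on $(0,\frac12)$, and $n=2k$. Then $1+(R_0b,a)=O(z^{2k})$. Also $(R_0b,b)$ is a polynomial plus $z^{2k-1}\int_0^1(x-z)^{-1}dx$. So $M\varphi=O(\varepsilon^{2k-1}\log(1/\varepsilon))$ for a suitable $s$.

A chain of length $k$ would satisfy $f_{k-1}=-b\sum_{j<k}(f_j,a)x^{j-k}$ with $(f_0,a)\neq0$. This function is not in $L^2$, so no such chain exists.

*The exponent $k-1$.* Let $c=x^{-1/2}/\log(e/x)$. Take $b=x^kc$, $a=c$ on $(0,\frac12)$, and $n=k$. Then $f_j=-bx^{-j-1}$, $j<k$, is a Jordan chain with $(f_j,a)=\delta_{j0}$.

The second component of the corresponding $M\varphi$ is $z^k\int_0^1ac\,(x-z)^{-1}dx$. At $z=i\varepsilon$, the imaginary part of this integral is at least
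$$\frac1{2\varepsilon}\int_0^\varepsilon c^2\,dx-O(1)=\frac{1}{2\varepsilon\log(e/\varepsilon)}-O(1).$$
So $M\varphi$ is not $O(\varepsilon^{k-1+\delta})$ for any $\delta>0$. ∎

## 5. A Weinstein–Aronszajn formula for embedded eigenvalues

Let $H^\dagger$ be the form sum $H_0+C^*W^*C$. Then $(Hf,h)=(f,H^\dagger h)$ on the respective domains. We write $\mathfrak S_p$ for the Schatten classes and $\det_p$ for the modified Fredholm determinant [Si].

**Theorem 5.1.** Let $\lambda\in\mathbb R\setminus\sigma_p(H_0)$ and $p\in\mathbb N$. Suppose that $N(\lambda+i\varepsilon)$ converges in $\mathfrak S_p$ as $\varepsilon\downarrow0$. Put
$$M_+=\lim_{\varepsilon\downarrow0} M(\lambda+i\varepsilon),\quad D={\det}_pM,\quad g=\dim\ker(H-\lambda),\quad g^\dagger=\dim\ker(H^\dagger-\lambda).$$
Let $\mathcal L=\ker(H-\lambda)^n$ for any $n\ge1$, and let $m=\dim\mathcal L$. Then $g$, $g^\dagger$ and $m$ are finite, and
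$$\lim_{\varepsilon\downarrow0}\ \varepsilon^{-m-(g^\dagger-g)/2}\,D(\lambda+i\varepsilon)\tag{5.1}$$
exists in $\mathbb C$. The limit is nonzero if and only if both of the following hold:

- **(i)** $g=g^\dagger=\dim\ker M_+$, that is, there are no resonances;
- **(ii)** no nonzero vector of $\ker(H^\dagger-\lambda)$ is orthogonal to $\mathcal L$.

In that case $\mathcal L=\mathcal L_\lambda(H)$.

In particular, when $g=g^\dagger$ the algebraic multiplicity is at most the order of vanishing of $D$. The function $M$ need not be differentiable at $\lambda$.

*Proof.* Throughout, $z=\lambda+i\varepsilon$.

*Step 1: a strong limit.* We claim that
$$\varepsilon^{1/2}CR_0(\lambda\pm i\varepsilon)\to0\quad\text{strongly}.\tag{5.2}$$
These operators are uniformly bounded for small $\varepsilon$, because $\varepsilon\,CR_0(z)R_0(\bar z)C^*=\operatorname{Im}N(z)$. They tend to zero on the dense set $\operatorname{ran}(H_0-\lambda)$, because
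$$CR_0(\lambda\pm i\varepsilon)(H_0-\lambda)y=Cy\pm i\varepsilon\,CR_0(\lambda\pm i\varepsilon)y.$$

*Step 2: left null vectors.* Let $h\in\ker(H^\dagger-\lambda)$. Then $R_0(\bar z)C^*W^*Ch=-h-\bar\zeta R_0(\bar z)h$. Hence, for $f\in X$,
$$M(z)^*Ch=-\bar\zeta\,CR_0(\bar z)h=o(\varepsilon^{1/2}),\qquad(WCR_0(z)f,Ch)\to-(f,h).\tag{5.3}$$
Since $\lambda\notin\sigma_p(H_0)$, the map $C$ is injective on $\ker(H^\dagger-\lambda)$. Its image $\mathcal K_1$ lies in $\ker M_+^*$.

By Corollary 3.3, $\Gamma$ maps $\ker(H-\lambda)$ injectively onto a subspace $\mathcal K_0$ of $\ker M_+$. Since $M_+-I$ is compact, $g$ and $g^\dagger$ are finite, and $m\le ng$.

*Step 3: rescaling.* Choose a Jordan basis of $\mathcal L$. It consists of $g$ chains, of lengths $k_1,\dots,k_g$ with sum $m$. Let $e_\nu$ be the last vector of the $\nu$-th chain, and let $\varphi^\nu(z)$ be its polynomial from Corollary 3.3. The vectors $\varphi^\nu(\lambda)$ form a basis of $\mathcal K_0$. By (3.1),
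$$M(z)\varphi^\nu(z)=-\zeta^{k_\nu}WCR_0(z)e_\nu.\tag{5.4}$$

Let $Q$ be the orthogonal projection onto $\mathcal K_1$. Define operators $S$ and $T$, depending on $\varepsilon$, by
$$S\varphi^\nu(\lambda)=\varepsilon^{1/2}\zeta^{-k_\nu}\varphi^\nu(z),\qquad S|_{\mathcal K_0^\perp}=I,\qquad T=I-Q+\varepsilon^{-1/2}Q.$$
They differ from $I$ by operators of rank at most $g$ and $g^\dagger$, and
$$\det S=\varepsilon^{g/2}\zeta^{-m}(1+O(\varepsilon)),\qquad\det T=\varepsilon^{-g^\dagger/2}.\tag{5.5}$$

By (5.4),
$$TMS\,\varphi^\nu(\lambda)=-\varepsilon^{1/2}(I-Q)WCR_0(z)e_\nu-QWCR_0(z)e_\nu.$$
By (5.2) and (5.3), this tends to the vector $J\varphi^\nu(\lambda)\in\mathcal K_1$ defined by
$$(J\varphi^\nu(\lambda),Ch)=(e_\nu,h)\qquad(h\in\ker(H^\dagger-\lambda)).$$
Also $\|QM(z)\|=o(\varepsilon^{1/2})$ by (5.3), so $TM\to M_+$ in norm. Therefore $TMS$ converges in norm to
$$\widetilde M=J\oplus M_+|_{\mathcal K_0^\perp}:\ \mathcal K_0\oplus\mathcal K_0^\perp\to\mathcal K_1\oplus\mathcal K_1^\perp.$$

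Since $M_+$ is Fredholm of index zero, the second block is invertible exactly when (i) holds. Given (i), $J$ is invertible exactly when no nonzero $h\in\ker(H^\dagger-\lambda)$ is orthogonal to all $e_\nu$. The other Jordan basis vectors lie in $\operatorname{ran}(H-\lambda)$, so they are orthogonal to every such $h$. Thus $\widetilde M$ is invertible exactly when (i) and (ii) hold.

*Step 4: determinants.* Choose a finite-rank operator $Z$ such that $L_+=M_++Z$ is invertible, and put $L=M(z)+Z$. For small $\varepsilon$,
$${\det}_pM=\det(L^{-1}M)\cdot{\det}_pL\cdot\exp\sum_{j=1}^{p-1}\frac{(-1)^j}{j}\operatorname{tr}\big[(M-I)^j-(L-I)^j\big].$$
For trace-class $M-I$ this follows from the definition of $\det_p$. It extends to $\mathfrak S_p$ by continuity, since every term of the expanded bracket contains a factor $Z$. The last two factors on the right have nonzero limits.

Next,
$$\det T\cdot\det(L^{-1}M)\cdot\det S=\det(L^{-1}TMS).$$
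The operators $L^{-1}TMS-I$ have bounded rank and converge in norm, so they converge in trace norm. Hence the right side tends to $\det(L_+^{-1}\widetilde M)$. With (5.5), this shows that (5.1) exists, and that it is nonzero exactly when $\widetilde M$ is invertible.

Finally, suppose $\mathcal L\ne\mathcal L_\lambda(H)$. Replacing $n$ by $n+1$ then increases $m$. The limit for $n+1$ exists, so the limit for $n$ is zero. ∎

**Remark 5.2.** For $p=1$, eigenvalues of $H_0$ can be included. Suppose that $m_0=\operatorname{rank}P<\infty$ and that $CR_0(\lambda+i\varepsilon)(I-P)C^*$ converges in trace norm. Apply the theorem to the same $H$, written with
$$H_0'=H_0+P,\qquad C'=(C,P),\qquad W'=W\oplus(-I)\ \text{ on }\mathcal K\oplus\operatorname{ran}P.$$
The lower right block of $M'$ is $\zeta/(\zeta-1)$, and its Schur complement is $M$. So $D'=(\zeta/(\zeta-1))^{m_0}D$. Hence (5.1) holds for $D$ with $m-m_0$ in place of $m$, and with $M'_+$ in (i).

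## 6. Schrödinger operators at zero energy

Let $d\ge3$, let $V\in L^{d/2}(\mathbb R^d;\mathbb C)$, and let $H=-\Delta+V$ be the form sum on $H^1(\mathbb R^d)$. Take $C=|V|^{1/2}$ and $W=V/|V|$, with $W=1$ where $V=0$. Fix an integer $p>d/2$. Let $G=(-\Delta)^{-1}$, and let $\dot H^1\subset L^{2d/(d-2)}$ be the homogeneous Sobolev space.

We use two published results.

- **Cwikel [Cw].** The operator $T_V=|V|^{1/2}(-\Delta)^{-1/2}$ belongs to weak $\mathfrak S_d$, and hence to $\mathfrak S_{2p}$.
- **Jerison–Kenig [JK].** Suppose $u\in W^{2,2d/(d+2)}_{\rm loc}(\mathbb R^d)$ satisfies $|\Delta u|\le|\widetilde Vu|$ with $\widetilde V\in L^{d/2}_{\rm loc}$. If $\int_{|x|<r}|u|^2=O(r^n)$ as $r\to0$ for every $n$, then $u=0$.

**Theorem 6.1.**

1. The algebraic multiplicity $m=\dim\mathcal L_0(H)$ is finite.
2. The limit $\lim_{\varepsilon\downarrow0}\varepsilon^{-m}\det_pM(i\varepsilon)$ exists. It is nonzero if and only if every solution $f\in\dot H^1$ of $-\Delta f+Vf=0$ lies in $L^2$ and the bilinear form $\int fh\,dx$ is nondegenerate on $\mathcal L_0(H)$.
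3. If $d>4k$, the Jordan chains of length $k$ at zero correspond bijectively, by $\varphi_j=WCf_j$, to the tuples with $\varphi_0\ne0$ and $M(i\varepsilon)\sum_{j<k}(i\varepsilon)^j\varphi_j=o(\varepsilon^{k-1})$. In other words, (3.5) is automatic.

*Proof.* We have $N(z)=T_V(-\Delta)(-\Delta-z)^{-1}T_V^*$. For $z=i\varepsilon$, the operator $(-\Delta)(-\Delta-z)^{-1}$ is a contraction that tends strongly to $I$. So $N(i\varepsilon)\to T_VT_V^*$ in $\mathfrak S_p$, and Theorem 5.1 applies. In particular, $\dim\ker H<\infty$.

*Part 1.* We first show that an eigenvector $f_0$ which starts a chain of length $k$ satisfies
$$\|f_0\|_{L^2(R<|x|<2R)}=O(R^{-2(k-1)})\qquad(R\to\infty).\tag{6.1}$$
Let $0\le\eta\le1$ be smooth, supported in $R/2<|x|<4R$, equal to $1$ on $R<|x|<2R$, with $|\nabla\eta|\lesssim1/R$. Implied constants do not depend on $R$. By the Hölder and Sobolev inequalities, for large $R$ we have
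$$\int|V||u|^2\le\tfrac12\|\nabla u\|^2\quad\text{for }u\in H^1\text{ supported in }|x|\ge R/2.$$
Put
$$h_j=R^{2j}H^jf_{k-1},\quad u_j=\eta^{2j+1}h_j,\quad a_j=\|\eta^{2j}h_j\|,\quad b_j=R\|\nabla u_j\|+a_j.$$
Thus $a_0=\|f_{k-1}\|$, $a_k=0$, and $R^2Hh_j=h_{j+1}$.

Test the last equation against $\eta^{4j+2}h_j$ and take real parts. This gives
$$\|\nabla u_j\|^2-\|h_j\nabla\eta^{2j+1}\|^2+\operatorname{Re}\int V|u_j|^2\le R^{-2}a_ja_{j+1},$$
and therefore
$$b_j^2\lesssim a_j(a_j+a_{j+1}).\tag{6.2}$$

For $j\geq1$, test $R^2Hh_{j-1}=h_j$ against $\eta^{4j}h_j$. This gives
$$R^{-2}a_j^2=\int\big(\nabla u_{j-1}-(2j-1)\eta^{2j-2}h_{j-1}\nabla\eta\big)\cdot\overline{\big(\nabla u_j+(2j-1)\eta^{2j}h_j\nabla\eta\big)}+\int Vu_{j-1}\overline{u_j},$$
and therefore
$$a_j^2\lesssim b_{j-1}b_j.\tag{6.3}$$

Suppose $a_{j+1}\lesssim a_j$. Then $b_j\lesssim a_j$ by (6.2), so $a_j\lesssim b_{j-1}$ by (6.3). By (6.2) again, $a_j^2\lesssim a_{j-1}(a_{j-1}+a_j)$, so $a_j\lesssim a_{j-1}$. Downward induction from $a_k=0$ gives $a_{k-1}\lesssim a_0$, which proves (6.1).

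Now suppose $m=\infty$. The finite-dimensional spaces $\ker H\cap\operatorname{ran}H^n$ then decrease with $n$ and are all nonzero. So they contain a common vector $f_0\ne0$, and it satisfies (6.1) for every $k$.

The Kelvin transform is an isometry of $\dot H^1$. Hence $\tilde f(x)=|x|^{2-d}f_0(x/|x|^2)$ lies in $\dot H^1$ and solves $-\Delta\tilde f+\widetilde V\tilde f=0$ weakly on $\mathbb R^d$, where
$$\widetilde V(x)=|x|^{-4}V(x/|x|^2)\in L^{d/2}.$$
Since $\Delta\tilde f\in L^{2d/(d+2)}$, we have $\tilde f\in W^{2,2d/(d+2)}_{\rm loc}$. By (6.1), $\tilde f$ vanishes to infinite order at $0$. The Jerison–Kenig theorem gives $f_0=0$, a contradiction.

*Part 2.* Apply Theorem 5.1 with $\mathcal L=\mathcal L_0(H)$. Complex conjugation maps $\ker H$ onto $\ker H^\dagger$, so $g=g^\dagger$.

The map $f\mapsto WCf$ identifies the $\dot H^1$ solutions with $\ker M_+$; its inverse is $\varphi\mapsto-GC^*\varphi$. So (i) says that all these solutions lie in $L^2$.

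The radical of the form $\int fh$ on $\mathcal L$ is $H$-invariant. Hence it is nonzero exactly when it contains an eigenvector. So (ii) says that the form is nondegenerate.

*Part 3.* By Corollary 3.3, we only need to construct the chain from a given tuple. Put $f_{-1}=0$. For $j=0,\dots,k-1$ we construct $f_j\in\operatorname{dom}H$ with $Hf_j=f_{j-1}$, $WCf_j=\varphi_j$, and
$$f_j\in L^q\quad\text{whenever}\quad\tfrac12-\tfrac1d\le\tfrac1q<1-\tfrac{2(j+1)}d.\tag{6.4}$$

Assume this has been done up to $j-1$. Since $d>4k$, (6.4) gives $f_{j-1}\in L^{2d/(d+2)}$. So $(-\Delta)^{-1/2}f_{j-1}\in L^2$, and $CR_0(i\varepsilon)f_{j-1}\to CGf_{j-1}$.

Let $z=i\varepsilon$. Since $M(z)$ is bounded, the hypothesis gives $M(z)\sum_{\ell\le j}z^\ell\varphi_\ell=o(\varepsilon^j)$. By (3.1), $M(z)\sum_{\ell<j}z^\ell\varphi_\ell=-z^jWCR_0(z)f_{j-1}$. Subtracting and dividing by $z^j$ gives
$$M_+\varphi_j=WCGf_{j-1}.$$
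Therefore $f_j=G(f_{j-1}-C^*\varphi_j)\in\dot H^1$ satisfies $WCf_j=\varphi_j$ and $-\Delta f_j+Vf_j=f_{j-1}$.

Fix $q$ as in (6.4), and define $r$ by $1/r=1/q+2/d$. Then $1<r\le 2d/(d+2)$ and $f_{j-1}\in L^r$. By the Hardy–Littlewood–Sobolev inequality, $G:L^r\to L^q$ is bounded.

Split $V=V'+V''$, with $V'$ bounded and compactly supported. Take $\|V''\|_{d/2}$ so small that $GV''$ has norm less than $1$ on both $L^q$ and $L^{2d/(d-2)}$. Then
$$(I+GV'')f_j=G(f_{j-1}-V'f_j)\in L^q\cap L^{2d/(d-2)}.$$
The Neumann series converges in both spaces, so $f_j\in L^q$. Since $d>4k$, the value $q=2$ is allowed. Thus $f_j\in\operatorname{dom}H$, and the induction is complete. ∎

Nontrivial chains at zero do occur. Let $d\ge9$. Take a smooth, radial, nowhere vanishing complex function $f_0$ that equals $|x|^{2-d}$ for large $|x|$ and has $\int f_0^2=0$. Put $V=\Delta f_0/f_0\in C_c^\infty$. Define a radial function $u$ by
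$$u'(r)=-r^{1-d}f_0(r)^{-2}\int_0^rf_0(s)^2s^{d-1}\,ds.$$
Then $f_1=uf_0=O(|x|^{4-d})$ lies in $L^2$, and $Hf_1=f_0$.

## 7. A question of Hansmann and Krejčiřík

In setting (E2), assume $\sup_{z\in\rho(H_0)}\|V_1R_0(z)V_2^*\|<1$. By [HK, Theorem 3],
$$\sigma(H)=\sigma(H_0),\qquad\sigma_p(H)\cup\sigma_r(H)\subset\sigma_p(H_0).$$
The authors leave open whether the continuous, point and residual spectra of $H$ and $H_0$ always coincide.

**Proposition 7.1.** Under this assumption, $\sigma_c(H)=\sigma_c(H_0)$ and $\sigma_p(H)\cup\sigma_r(H)=\sigma_p(H_0)$. The point spectra need not coincide, and neither need the residual spectra.

*Proof.* Let $\lambda\in\sigma_p(H_0)$. As $z=\lambda+i\varepsilon\to\lambda$, the operators $-\zeta V_1R_0(z)V_2^*$ tend strongly to $V_1PV_2^*$. The uniform bound therefore gives $V_1PV_2^*=0$.

If $V_1u=0$ for some nonzero $u\in\operatorname{ran}P$, then $Hu=\lambda u$. Otherwise $PV_2^*=0$, so $\operatorname{ran}(H-\lambda)$ is orthogonal to $\operatorname{ran}P$. In both cases $\lambda\in\sigma_p(H)\cup\sigma_r(H)$. With the quoted theorem, this proves both equalities.

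For the counterexample, take
$$X=\mathbb C\oplus L^2(0,1),\qquad H_0=0\oplus x,\qquad V_1(t,f)=t,\qquad V_2(t,f)=\int_0^1f\,dx.$$
Then $V_1R_0(z)V_2^*=0$ and $H(t,f)=(0,\,t+xf)$. This operator is injective because $1/x\notin L^2(0,1)$, and its range is not dense. So $0\in\sigma_p(H_0)\cap\sigma_r(H)$. ∎

In this example, the pair $\phi=1/z$, $u=(1,0)$ satisfies (a) exactly and fails (b). So condition (b) cannot be dropped from Theorem 3.2.
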